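\documentclass[10pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{algo}{Algorithm}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\hmu}{\widehat\mu}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\card}{card}

\title{How many iterations does OMP need in a continuous dictionary?\\
\large Instance optimality and recovery without separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

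\begin{document}
\maketitle

\begin{abstract}
In a continuous dictionary with a differentiable kernel, Orthogonal Matching
Pursuit (OMP) may select a wrong atom at its first iteration, even for a signal
made of two atoms. Analyses based on coherence or restricted isometries say
nothing about what happens next. We prove that the unmodified algorithm corrects
its errors at a geometric rate. Our results hold for translation-invariant
kernels of Mat\'ern type, of any smoothness and in any dimension. They need no
assumption on separation, signs or dynamic range, and they allow inexact atom
selection.

The main theorem is a Lebesgue-type inequality. For every observation $y$, within
$O(k\log(\|y\|/\varepsilon))$ iterations the largest correlation of the residual
falls below a constant times the best value attainable with $k$ atoms, plus
$\varepsilon$. This number of iterations is sharp for continuously differentiable
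kernels of the class. For a combination of $k$ atoms, the residual decays like
$e^{-cn/k}$, and both the parameters and the coefficients are identified exactly
in the limit. The identification is stable under noise. The output also solves
total variation minimization up to constant factors.

For the Gaussian kernel on $\R^D$, we show that $O(k\log^{2D}(1/\varepsilon))$
iterations reach accuracy $\varepsilon$, again without separation. For low-pass
kernels, identification without separation is impossible even in the limit.
\end{abstract}

\section{Introduction}

Many inverse problems ask for the decomposition of an element $y$ of a real
Hilbert space $\cH$ in the form
\begin{equation}\label{eq:model}
 y=\sum_{i=1}^k c_i\,a(\theta_i)+e .
\end{equation}
The unit vectors $a(\theta)$, $\theta\in\R^D$, are the \emph{atoms} of a
\emph{continuous dictionary}, and $e$ is noise. The parameters $\theta_i$ and the
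coefficients $c_i$ are unknown. We consider the translation-invariant case,
typical of deconvolution, in which
$\ip{a(\theta)}{a(\theta')}=\kappa(\theta-\theta')$ for a continuous
\emph{kernel} $\kappa$.

The basic greedy method for this problem is Orthogonal Matching Pursuit
\cite{Pati}. We study its weak form \cite{Tweak}, in which the correlation has to
be maximized only up to a factor $\tau\in(0,1]$. The usual algorithm is the case
$\tau=1$. Write
\begin{equation}\label{eq:star}
 \|r\|_*=\sup_{\theta\in\R^D}|\ip{a(\theta)}{r}|\le\|r\| .
\end{equation}

\begin{algo}[OMP]\label{alg}
Set $r_0=y$. For $n=1,2,\dots$, as long as $\|r_{n-1}\|_*>0$:
\begin{enumerate}[nosep]
\item choose $x_n\in\R^D$ with $|\ip{a(x_n)}{r_{n-1}}|\ge\tau\|r_{n-1}\|_*$;
\item compute the orthogonal projection $y_n=\sum_{j\le n}d_{n,j}\,a(x_j)$ of $y$
onto the span of $a(x_1),\dots,a(x_n)$;
\item set $r_n=y-y_n$ and $\hmu_n=\sum_{j\le n}d_{n,j}\,\delta_{x_j}$.
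\end{enumerate}
\end{algo}

Elvira, Gribonval, Soussen and Herzet \cite{EGSH} asked when this procedure
recovers the $\theta_i$ from noiseless data. They found that on the real line it
does so in $k$ steps, with no separation, for a family of kernels having a cusp at
the origin. They also observed, for the Gaussian kernel, that smoothness is an
obstruction. Their argument applies equally to much rougher atoms.

\begin{example}\label{ex:intro}
Let $a(\theta)=e^{-|\cdot-\theta|}\in L^2(\R)$, so that
$\kappa(z)=(1+|z|)e^{-|z|}$. Take $y=a(\theta_1)+a(\theta_2)$ with
$\theta_1\neq\theta_2$. The derivative of $\theta\mapsto\ip{a(\theta)}{y}$ at
either true parameter is $\pm\kappa'(\theta_1-\theta_2)\ne0$. With $\tau=1$, the
first selected parameter is therefore wrong, however far apart $\theta_1$ and
$\theta_2$ are.
\end{example}

For such kernels the question is what OMP does after a mistake. It never moves or
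discards an atom. Wrong atoms might accumulate anywhere, with large coefficients
that nearly cancel, and the number of iterations might have little to do with $k$.

We show that this does not happen in \emph{Sobolev dictionaries}
(Definition~\ref{def:sob}). The class contains Example~\ref{ex:intro} and all
Mat\'ern kernels in all dimensions. Let $\sigma_k(y)$ be the least value of
$\|y-g\|_*$ over combinations $g$ of $k$ atoms. Theorem~\ref{th:leb} states that,
for every $y$ and all $k,n\ge1$,
\begin{equation}\label{eq:leb}
 \min_{j\le n}\|r_j\|_*\;\le\;A\,\sigma_k(y)+C\,\frac{\|y\|}{\sqrt n}\,e^{-cn/k},
\end{equation}
with constants depending only on $\kappa$ and $\tau$. To our knowledge, this is
the first inequality of Lebesgue type for OMP in a continuous dictionary.
Theorem~\ref{th:rec} describes the measure returned by the algorithm. Its total
variation is optimal up to a constant, and its mass concentrates at the true
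parameters with the correct weights. Without noise, every finite combination of
atoms is identified exactly in the limit, at a geometric rate
(Corollary~\ref{cor:exact}). Theorem~\ref{th:sharp} gives a matching lower bound
on the number of iterations, and Theorem~\ref{th:gauss} treats the Gaussian kernel.

The proofs rest on one observation. Away from the true parameters, the residual
correlation satisfies an elliptic regularity estimate whose constant does not
depend on the atoms already selected. This correlation vanishes at the earlier
parameters and is nearly maximal at the new one. So the new parameter keeps away
from the earlier ones, by a fixed fraction of its distance to the true support.
OMP thus builds a geometrically graded mesh around the unknown spikes, and a
packing argument counts its points. We prove a version of this principle that
survives noise.

Section~\ref{sec:related} reviews earlier work. Section~\ref{sec:main} states the
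results, and Section~\ref{sec:concl} discusses their scope.
Appendix~\ref{app:sep} proves the separation principle. Appendices~\ref{app:sob}
and~\ref{app:gauss} contain the proofs for Sobolev and Gaussian dictionaries.

\section*{Notations}
The Euclidean norm is $|\cdot|$, and $B(x,\rho)$ is an open ball. A set is
\emph{$q$-separated} if its distinct points are at distance at least $q$. The norm
of $\cH$ is $\|\cdot\|$ and that of $L^p(\R^D)$ is $\|\cdot\|_p$. For a function
$u$ we put $\widehat u(\xi)=\int u(z)e^{-iz\cdot\xi}\dd z$, and
$\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. For a finite signed measure $\mu$ we write
$\Phi\mu=\int a(\theta)\dd\mu(\theta)$ and $\|\mu\|_{\TV}=|\mu|(\R^D)$. The letters
$C$ and $c$ denote positive constants that may change from line to line. They
depend only on $\kappa$ (hence on $D$) and on $\tau$.

\section{Related works and state of the art}\label{sec:related}

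\subsection{Discrete setting}

\paragraph{Exact recovery.}
Tropp's condition \cite{Tropp} characterizes the supports for which OMP never
selects a wrong atom. The analysis in \cite{EGSH} starts from its continuous
version.

\paragraph{Lebesgue-type inequalities.}
A second line of work tolerates wrong selections, and compares the residual after
$O(k)$ iterations with the best $k$-term error. Such inequalities hold under small
coherence \cite{Livshitz}, under the restricted isometry property
\cite{Zhang,CDD}, and under an unconditionality assumption \cite{LT}. All these
hypotheses fail when distinct atoms can be arbitrarily close. The recent paper
\cite{MMRT}, which also measures noise by \eqref{eq:star}, allows a finite
dictionary of coherence close to one, but requires the signal to lie in an
incoherent subdictionary.

\subsection{Continuous setting}

\paragraph{Recovery by OMP.}
For kernels $\varphi(|z|^p)$ on $\R$, with $\varphi$ completely monotone and
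vanishing at infinity and $0<p\le1$, exact $k$-step recovery is proved in
\cite{EGSH}. For $\exp(-\sum_d|z_d|^p)$ on $\R^D$, recovery within $k^D$ steps is
proved there as well. These results assume exact data and exact maximization.
Robustness to inexact selection and the link with total variation minimization
are listed in \cite{EGSH} as directions for further work. For Fourier atoms, Han,
Huang, Wang and Zhang \cite{Han} show that OMP locates spikes approximately if
their separation grows with the dynamic range. They obtain exact recovery of
separated spikes for a variant that moves the selected atoms.

\paragraph{Convergence rates.}
In any dictionary, $\|r_n\|\le\|\mu\|_{\TV}\,n^{-1/2}$ when $y=\Phi\mu$ and
$\tau=1$ \cite{DT}. Entropy estimates improve the exponent for compact
dictionaries \cite{SX,LS}. In kernel interpolation, Algorithm~\ref{alg} is known
as the $f$-greedy method \cite{SW,WSH}. For kernels reproducing $H^s$ on a bounded
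domain, the best general result we know is
$\min_{n<j\le2n}\|r_j\|_*\le Cn^{-s/D}\|r_{n+1}\|$, due to Santin, Wenzel and
Haasdonk \cite{SWH}; see also \cite{HSWW}. It is a worst-case bound, whose constant
depends on the domain and which does not involve the sparsity of $y$. Inequality
\eqref{eq:leb} compares OMP with the best $k$-term approximation of each
individual signal, on all of $\R^D$.

\paragraph{Convex methods.}
Total variation minimization recovers signed spikes under a separation condition
\cite{CFG}. Our localization estimates are modelled on those of \cite{ACG}.
Exchange algorithms for the convex problem converge linearly under non-degeneracy
assumptions \cite{FGW}. We make no assumption of this kind.

\paragraph{Origin of the tools.}
Testing a minimal-norm interpolant against a truncated copy of itself is a
classical way to bound Lagrange functions; see \cite{HNW}, which builds on work of
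Matveev. Lemma~\ref{lem:cacc} is a nonlocal, scale-invariant estimate of this
type, valid for arbitrary nodes. Our local scale resembles the critical radius of
Shen \cite{Shen}, and the counting of scales is in the spirit of Birman and
Solomyak \cite{BS}. The exponential weight in Appendix~\ref{app:gauss} follows the
idea of Combes and Thomas \cite{CT}.

\section{Main results}\label{sec:main}

\subsection{Main ingredients}

\paragraph{Runs and stopping times.}
All statements hold for every run of Algorithm~\ref{alg}, that is, for every
admissible choice of the $x_n$. We set $y_0=0$ and $\hmu_0=0$. If the algorithm
halts, the sequences $r_n$ and $\hmu_n$ are continued by their last values. Define
\[
 N(t)=\inf\{n\ge0:\|r_n\|_*\le t\},\qquad
 \sigma_k(y)=\inf_{c_i,\theta_i}\Big\|y-\sum_{i=1}^kc_i\,a(\theta_i)\Big\|_* .
\]
Thus $N(t)$ is the number of iterations under the usual rule that stops OMP when
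no correlation exceeds $t$. This rule does not require knowledge of $k$.

\paragraph{Notion of recovery.}
Example~\ref{ex:intro} rules out $k$-step recovery. We ask instead that the run
determine the signal in the limit.

\begin{definition}\label{def:rec}
A run with input $y=\Phi\mu$ achieves \emph{asymptotically exact recovery} of a
finitely supported measure $\mu$ if, for every $\theta\in\R^D$,
\[
 \lim_{n\to\infty}\hmu_n\big(B(\theta,\rho)\big)=\mu(\{\theta\})
 \qquad\text{for all sufficiently small }\rho>0 .
\]
\end{definition}

\subsection{Sobolev dictionaries}

\begin{definition}\label{def:sob}
Let $\alpha>0$ and $s=\alpha+D/2$. A dictionary is a \emph{Sobolev dictionary of
order $\alpha$} if $\widehat\kappa$ is a smooth function and, for every
multi-index $\nu$,
\[
 \widehat\kappa(\xi)\ge c\,\langle\xi\rangle^{-2s},\qquad
 |\partial^\nu\widehat\kappa(\xi)|\le C_\nu\,\langle\xi\rangle^{-2s-|\nu|}.
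\]
\end{definition}

\begin{example}
The Mat\'ern kernels, defined by
$\widehat\kappa\propto\langle\xi\rangle^{-2s}$, give examples of every order. The
order is $1/2$ for the isotropic Laplace kernel $e^{-|z|}$, and $3/2$ in
Example~\ref{ex:intro}.

The kernels $e^{-|z|^{2\alpha}}$, $0<\alpha<1$, also qualify. The lower bound is
the tail estimate for stable densities \cite{BG}, and the upper bounds follow from
a dyadic decomposition of $\kappa-1$ near the origin. For $D=1$ and
$\alpha\le1/2$ these are the generalized Laplace kernels of \cite{EGSH}.

The class is invariant under invertible linear changes of the parameter. Its
kernels need not be radial or positive.
\end{example}

\subsection{Approximation and recovery in Sobolev dictionaries}

Throughout this subsection the dictionary is a Sobolev dictionary of order
$\alpha$. The constant $A=A(\kappa,\tau)$ is the one given by
Proposition~\ref{prop:sep}. The proofs are in Appendix~\ref{app:sob}.

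\begin{theorem}[Instance optimality]\label{th:leb}
For every $y\in\cH$, every $k\ge1$ and every $\varepsilon>\sigma_k(y)$,
\begin{equation}\label{eq:count}
 N(A\varepsilon)\le C\,k\,\log\Big(1+\frac{\|y\|^2}{k\varepsilon^2}\Big).
\end{equation}
Consequently \eqref{eq:leb} holds for all $k,n\ge1$.
\end{theorem}

The competing approximant is arbitrary: its parameters may nearly collide, and its
coefficients may be as large as one likes. Taking $k$ proportional to $n/\log n$
shows that OMP inherits every algebraic rate of best approximation, up to a
logarithm. Precisely, for any $t>0$,
\[
 \sigma_k(y)=O(k^{-t})\quad\Longrightarrow\quad
 \min_{j\le n}\|r_j\|_*=O\big((\log n/n)^{t}\big).
\]

The next theorem concerns the returned measure. Only the largest correlation of
the noise matters in it, and not the energy of the noise.

\begin{theorem}[Stable recovery]\label{th:rec}
Let $\mu$ be a finite signed measure, $M=\|\mu\|_{\TV}$ and $\varepsilon>0$.
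Suppose that $\|y-\Phi\mu\|_*\le\varepsilon$. Then $N=N(A\varepsilon)$ is finite,
and the following hold for $\hmu=\hmu_N$.
\begin{enumerate}[label=\roman*)]
\item If $K_p\le\infty$ is the least number of balls of radius $2^{-p}$ that cover
$\supp\mu$, then
\[
 N\le C\sum_{p\ge0}\min\{K_p,\;4^{-\alpha p}M/\varepsilon\}.
\]
\item $\|\hmu\|_{\TV}\le CM$ and $\|\Phi\hmu-\Phi\mu\|^2\le CM\varepsilon$.
\end{enumerate}
Suppose moreover that $\mu=\sum_{i=1}^kc_i\delta_{\theta_i}$, with support
$\cS=\{\theta_1,\dots,\theta_k\}$, and let $0<\rho\le1/2$. Then:
\begin{enumerate}[label=\roman*),start=3]
\item $N\le Ck\log\big(1+M/(k\varepsilon)\big)$.
\item $|\hmu|\big(\{\theta:\dist(\theta,\cS)\ge\rho\}\big)\le
Ck\,\varepsilon\rho^{-2\alpha}$.
\item $\big|\hmu(B(\theta_i,\rho))-c_i\big|\le C\varepsilon\rho^{-2\alpha}$ for
each $\theta_i$ at distance at least $4\rho$ from the rest of $\cS$.
\end{enumerate}
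\end{theorem}

Item ii) links OMP to the convex program
\[
 \text{minimize }\|\mu\|_{\TV}\quad\text{subject to}\quad
 \|y-\Phi\mu\|_*\le\varepsilon .
\]
Although OMP places no penalty on its coefficients, its output meets the
constraint up to the factor $A$, and its cost is at most $C$ times the optimal
value.

Item i) shows that OMP adapts to the dimension of the support. If
$K_p=O(2^{pd})$ with $d>0$ and $y=\Phi\mu$, then
$\min_{j\le n}\|r_j\|_*=O(n^{-1-2\alpha/d})$.

\begin{corollary}[Noiseless data]\label{cor:exact}
Let $y=\sum_{i=1}^kc_i\,a(\theta_i)$ with arbitrary distinct parameters and
arbitrary nonzero coefficients, and let $M=\sum_i|c_i|$. Then
\begin{equation}\label{eq:geom}
 \|r_n\|\le\frac{CM}{\sqrt n}\,e^{-cn/k}\qquad\text{for all }n\ge1 .
\end{equation}
Items iv) and v) of Theorem~\ref{th:rec} hold for every $\hmu_n$, with $\|r_n\|$
in place of $\varepsilon$. In particular OMP achieves asymptotically exact
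recovery. During the whole run it selects at most $Ck\log(1/\rho)$ parameters at
distance $\rho$ or more from $\cS$, for each $0<\rho\le1/2$.
\end{corollary}

The logarithm in these results is a property of the algorithm.

\begin{theorem}[Sharpness]\label{th:sharp}
Let $\alpha>1/2$. There is $\varepsilon_0=\varepsilon_0(\kappa,\tau)>0$ with the
following property. For all $k\ge1$ and $0<\varepsilon<\varepsilon_0$ there is a
measure $\mu$ with $2k$ atoms such that $y=\Phi\mu$ satisfies
$\|\mu\|_{\TV}+\|y\|^2\le Ck\,\varepsilon^{-1/(2\alpha-1)}$, and every run with
input $y$ has
\[
 N(A\varepsilon)\ge c\,k\log(1/\varepsilon).
\]
\end{theorem}

For these signals, \eqref{eq:count} and item iii) of Theorem~\ref{th:rec} are both
attained up to a constant. The hypothesis $\alpha>1/2$ cannot be weakened, because
for $e^{-|z|^{2\alpha}}$ on $\R$ with $\alpha\le1/2$ and $\tau=1$, OMP terminates
after as many steps as there are atoms \cite{EGSH}.

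\subsection{Gaussian and low-pass dictionaries}

We now turn to the kernel $\kappa(z)=e^{-|z|^2/4}$. For $D=1$ it is the kernel of
the deconvolution problem used in \cite{EGSH} to exhibit the failure of $k$-step
recovery. The proof, in Appendix~\ref{app:gauss}, is independent of the previous
ones.

\begin{theorem}[Gaussian dictionary]\label{th:gauss}
Let $\kappa(z)=e^{-|z|^2/4}$ on $\R^D$. Let $y$ be as in \eqref{eq:model}, with
arbitrary $\theta_i$, $c_i$ and $e$, and put $M=\sum_i|c_i|+\|e\|$. Then for all
$\varepsilon>0$,
\[
 N(\varepsilon)\le Ck\log^{2D}\Big(2+\frac M\varepsilon\Big)
 +\frac{4\|e\|^2}{\tau^2\varepsilon^2}.
\]
If $e=0$, then $\|r_n\|\le CM\exp\big(-c\,(n/k)^{1/(2D)}\big)$ for all $n$.
\end{theorem}

For comparison, the number of coefficients larger than $\varepsilon$ in an
orthonormal basis is at most $k+\|e\|^2/\varepsilon^2$. On a fixed bounded
parameter set, rates that are faster in $n$ are known for smooth kernels
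\cite{WSH}, but their constants depend on that set. The bound above does not
depend on the region over which the spikes are spread.

Some high-frequency content is necessary for Corollary~\ref{cor:exact}.

\begin{proposition}[Low-pass dictionaries]\label{prop:low}
Suppose that the spectral measure of $\kappa$ is supported in
$\{|\xi|\le\Omega\}$. If two points of $\supp\mu$ are at distance less than
$\tau/\Omega$, then no run achieves asymptotically exact recovery of $\mu$.
\end{proposition}

\begin{proof}
The function $\theta\mapsto\ip{a(\theta)}{r_n}$ is bounded by $\|r_n\|_*$ and has
its spectrum in $\{|\xi|\le\Omega\}$. By Bernstein's inequality it is
$\Omega\|r_n\|_*$-Lipschitz. It vanishes at $x_1,\dots,x_n$ and has modulus at
least $\tau\|r_n\|_*$ at $x_{n+1}$. So the selected parameters are
$\tau/\Omega$-separated, and one of the two points has a neighbourhood containing
none of them.
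\end{proof}

\section{Conclusion -- discussion}\label{sec:concl}

In Sobolev dictionaries, the wrong selections that smoothness forces on OMP cost a
logarithmic factor in the number of iterations. At this price OMP is instance
optimal, tolerates noise and inexact selection, and identifies every finite signal
in the limit. Three questions are not settled here.

\paragraph{Constants and domains.}
Our packing arguments give constants that grow at least exponentially with $D$. We
also maximize over all of $\R^D$. A parameter set with boundary would require a
boundary version of Lemma~\ref{lem:cacc}.

\paragraph{Gaussian kernels.}
We do not know whether the exponent $2D$ in Theorem~\ref{th:gauss} is optimal, or
whether $\|e\|_*$ alone can control the effect of noise there. The theorem
concerns the residual and makes no claim about the identification of parameters.

\paragraph{Finite termination.}
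Corollary~\ref{cor:exact} does not assert that the algorithm halts. In particular,
we do not address the conjecture of \cite{EGSH} on finite termination for kernels
built from $\ell_p$ quasi-norms in dimension $D\ge2$.

\appendix

\section{The separation principle}\label{app:sep}

The map $y\mapsto\ip{a(\cdot)}{y}$ sends the closed span of the atoms
isometrically onto the reproducing kernel Hilbert space of $\kappa$, and it
annihilates the orthogonal complement. Projecting $y$ onto this span changes
neither the run nor any value of $\|\cdot\|_*$, and does not increase norms. In
all the appendices we may therefore take $\cH$ to be this function space. Then
\[
 a(\theta)=\kappa(\cdot-\theta),\qquad \ip{a(\theta)}v=v(\theta),\qquad
 \ip{\Phi\mu}v=\int v\dd\mu,\qquad \|v\|_*=\|v\|_\infty\le\|v\| .
\]
The residual $r_n$ vanishes at $x_1,\dots,x_n$, and $y_n$ is orthogonal to every
$v\in\cH$ that vanishes at these points.

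In Appendices~\ref{app:sep} and~\ref{app:sob} the dictionary is a Sobolev
dictionary. Then $\cH=H^s(\R^D)$ with an equivalent norm, and
\cite[Th.~10.12]{Wendland}
\[
 \ip uv=\int m\,\widehat u\,\overline{\widehat v}\dd\xi,\qquad
 m=\frac{(2\pi)^{-D}}{\widehat\kappa}\ge c\langle\xi\rangle^{2s},\qquad
 |\partial^\nu m|\le C_\nu\langle\xi\rangle^{2s-|\nu|}.
\]

\subsection{Elementary estimates}

Fix an even Schwartz function $P$ such that $0\le\widehat P\le1$, $\widehat P=1$
on $B(0,1)$ and $\widehat P=0$ outside $B(0,2)$. Put $P_T=T^DP(T\cdot)$,
$\pi_0=\widehat P$, and
$\pi_j=\widehat P(2^{-j}\cdot)-\widehat P(2^{1-j}\cdot)$ for $j\ge1$. If
$|\partial^\nu q|\le C_\nu\langle\xi\rangle^{t-|\nu|}$ for all $\nu$, integration
by parts gives
\begin{equation}\label{eq:LP}
 \Big|\int\pi_j(\xi)q(\xi)e^{iz\cdot\xi}\dd\xi\Big|
 \le C_L\,2^{j(D+t)}(1+2^j|z|)^{-L}\qquad\text{for every }L\ge0 .
\end{equation}
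For a function $\psi$ write $\psi_{x,\rho}=\psi((\cdot-x)/\rho)$. Fix
$\phi\in C_c^\infty(B(0,1))$ with $0\le\phi\le1$ and $\phi=1$ on $B(0,1/2)$. Let
$\beta=\frac12\min(1,\alpha)$. When a radius $\ell>0$ is given, put
\[
 \omega(\xi)=(1+\ell^{-2}+|\xi|^2)^{1/2},\qquad [v]_t=\|\omega^t\widehat v\|_2 .
\]

\begin{lemma}\label{lem:basic}
The following hold, with constants depending only on $\kappa$, and on $\psi$ in c).
\begin{enumerate}[label=\alph*)]
\item If $v\in\cH$ is supported in a ball of radius $\ell$, then
$c\|v\|\le[v]_s\le C\|v\|$ and
\[
 |v(z)-v(z')|\le C\ell^{\alpha}\big(|z-z'|/\ell\big)^\beta\|v\|,\qquad
 \|v\|_\infty\le C_0\,\ell^\alpha\|v\| .
\]
\item If $u,v\in\cH$ have supports at distance at least $d>0$, and $v$ has compact
support, then $|\ip uv|\le Cd^{-2s}\|u\|_\infty\|v\|_1$.
\item If $\psi\in C_c^\infty(B(0,1))$, $0<\rho\le1$ and $u\in\cH$, then
$\|\psi_{x,\rho}\|\le C\rho^{-\alpha}$ and
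$|\ip u{\psi_{x,\rho}}|\le C\rho^{-2\alpha}\|u\|_\infty$.
\item If $v_1,\dots,v_J$ have unit norm and are supported in balls of radius
$\rho$ with $3\rho$-separated centres, then $\|\sum_iv_i\|^2\le CJ$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) We have $|\widehat v|\le\|v\|_1\le C\ell^{D/2}\|v\|_2$. So for small $c$ the
frequencies $|\xi|\le c/\ell$ carry at most half of $\|\widehat v\|_2^2$. Hence
$\|v\|_2\le C\ell^s\|v\|$, which gives the equivalence of norms. By the
Cauchy--Schwarz inequality,
\[
 |v(z)-v(z')|\le C|z-z'|^\beta\,[v]_s
 \Big(\int\frac{|\xi|^{2\beta}\dd\xi}{(\ell^{-2}+|\xi|^2)^{s}}\Big)^{1/2}
 =C|z-z'|^\beta\ell^{\alpha-\beta}[v]_s ,
\]
where the integral converges because $\beta<\alpha$. For the last bound, take $z$
in the ball and $z'$ on its boundary.

b) Let $k_j(z)=\int\pi_jm\,e^{iz\cdot\xi}\dd\xi$. Then
$\ip uv=\sum_j\iint k_j(z'-z)u(z)v(z')\dd z\dd z'$. By \eqref{eq:LP},
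$\int_{|z|\ge d}|k_j|\le C4^{sj}\min\{1,(2^jd)^{-2s-1}\}$. The sum over $j$ is at
most $Cd^{-2s}$.

c) Scaling gives the first bound, and also
$\|m\,\widehat{\psi_{x,\rho}}\|_2\le C\rho^{D/2-2s}$. Let $\chi=\phi_{x,4\rho}$.
Then
$|\ip{\chi u}{\psi_{x,\rho}}|\le C\|\chi u\|_2\,\rho^{D/2-2s}
\le C\rho^{D-2s}\|u\|_\infty$. Item b) gives the same bound for $(1-\chi)u$, and
$D-2s=-2\alpha$.

d) By a) and b),
$|\ip{\sum_{j\ne i}v_j}{v_i}|\le C\rho^{-2s}\rho^\alpha\rho^{D+\alpha}=C$ for each
$i$.
\end{proof}

\subsection{A Caccioppoli inequality}

\begin{lemma}\label{lem:cacc}
Let $B=B(x,\ell)$ with any $\ell>0$. Let $u\in\cH$ and $b\ge0$ satisfy
\begin{equation}\label{eq:hyp}
 |\ip u{\psi u}|\le b\,\|\psi u\|\qquad\text{for all real }\psi\in C_c^\infty(B).
\end{equation}
Then there is $\psi_0\in C_c^\infty(B)$ with $\psi_0(x)=1$ and
$\|\psi_0u\|\le C\,(b+\ell^{-\alpha}\|u\|_\infty)$, where $C$ depends only on
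$\kappa$.
\end{lemma}

\begin{proof}
We may assume $u\neq0$. Let $t_j=(1-2^{-j-1})\ell$ for $j\ge0$. Choose smooth
functions $0\le\psi_j\le1$ that equal $1$ on $B(x,t_j)$, vanish outside
$B(x,(t_j+t_{j+1})/2)$, and satisfy
$|\partial^\nu\psi_j|\le C_\nu(2^j/\ell)^{|\nu|}$. In this proof, $\lesssim$ means
an inequality up to a factor $C^{j+1}$, with $C$ depending only on $\kappa$. By
scaling, for each fixed $L$,
\begin{equation}\label{eq:cut}
 \int(1+\ell|\zeta|)^L\,|\widehat{\psi_j}(\zeta)|\dd\zeta\lesssim1 .
\end{equation}

\emph{Step 1: a commutator bound.} The function $\omega$ is $1$-Lipschitz and at
least $1/\ell$. Hence $\omega(\xi)\le(1+\ell|\xi-\xi'|)\,\omega(\xi')$. Since
$2s>1$, we also have $|\nabla m|\le C\omega^{2s-1}$. For some $L=L(s)$, the mean
value theorem therefore gives
\[
 |m(\xi)-m(\xi')|\le C\ell^{-1}(1+\ell|\xi-\xi'|)^L\,
 \omega(\xi')^{s-1}\omega(\xi)^s .
\]
For $v,w\in\cH$,
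\[
 \ip{\psi_jv}w-\ip v{\psi_jw}=(2\pi)^{-D}\iint\big(m(\xi)-m(\xi')\big)\,
 \widehat{\psi_j}(\xi-\xi')\,\widehat v(\xi')\,\overline{\widehat w(\xi)}
 \dd\xi\dd\xi' .
\]
Young's inequality and \eqref{eq:cut} now yield
\begin{equation}\label{eq:comm}
 [\psi_jv]_s\lesssim[v]_s,\qquad
 |\ip{\psi_jv}w-\ip v{\psi_jw}|\lesssim\ell^{-1}[v]_{s-1}[w]_s .
\end{equation}

\emph{Step 2: a recursive inequality.} Put $E_j=[\psi_ju]_s$,
$U=\ell^{-\alpha}\|u\|_\infty$ and $V=b+U$. Apply \eqref{eq:comm} with
$v=\psi_{j+1}u$ and $w=\psi_ju$, so that $\psi_jv=w$. With
Lemma~\ref{lem:basic}a) we get
\[
 E_j^2\lesssim|\ip u{\psi_j^2u}|+|\ip{(1-\psi_{j+1})u}{\psi_j^2u}|
 +\ell^{-1}[\psi_{j+1}u]_{s-1}E_j .
\]
The first term is $\lesssim bE_j$ by \eqref{eq:hyp} and \eqref{eq:comm}. In the
second, the supports are at distance at least $2^{-j-3}\ell$, so
Lemma~\ref{lem:basic}b) bounds it by
$\lesssim\ell^{D-2s}\|u\|_\infty^2=U^2$. Thus
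\[
 E_j\lesssim V+\ell^{-1}[\psi_{j+1}u]_{s-1}.
\]
Let $\vartheta=\max(s-1,0)/s\in[0,1)$. H\"older's inequality (if $s>1$) or the
bound $\omega\ge1/\ell$ (if $s\le1$) gives
$\ell^{-1}[v]_{s-1}\le[v]_s^{\vartheta}\,(\ell^{-s}[v]_0)^{1-\vartheta}$. Since
$\ell^{-s}[\psi_{j+1}u]_0\le CU$, we obtain
$E_j\lesssim V+E_{j+1}^\vartheta V^{1-\vartheta}$.

\emph{Step 3: iteration.} The numbers $F_j=\log(1+E_j/V)$ satisfy
$F_j\le C(j+1)+\vartheta F_{j+1}$. Moreover $E_j\lesssim[u]_s$ by \eqref{eq:comm},
so $F_j$ grows at most linearly and $\vartheta^jF_j\to0$. Hence
$F_0\le C\sum_{j\ge0}(j+1)\vartheta^j$, that is, $E_0\le CV$.
\end{proof}

\subsection{The selected parameters form a graded set}

\begin{definition}\label{def:quiet}
Fix $y\in\cH$ and $\varepsilon>0$. A ball $B$ of radius $\ell$ is
\emph{$\varepsilon$-quiet} if there is $g\in\cH$, called a \emph{witness}, such that
\[
 \|y-g\|_\infty\le\varepsilon,\qquad
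 |\ip gv|\le\varepsilon\,\ell^{-\alpha}\|v\|\quad
 \text{for all $v\in\cH$ compactly supported in }B .
\]
\end{definition}

The witness may depend on the ball. A ball contained in a quiet ball is quiet.
Call a family $\cB$ of $\varepsilon$-quiet balls \emph{hereditary} if it contains
all balls of sufficiently small radius, and all balls included in one of its
members.

\begin{proposition}\label{prop:sep}
There are constants $R>1$, $0<\eta\le1/(2R)$ and $A\ge1$, depending only on
$\kappa$ and $\tau$, with the following property. Let $\cB$ be a hereditary family
of $\varepsilon$-quiet balls, and let
\[
 \lambda(x)=\sup\{\ell\le R:B(x,\ell)\in\cB\}.
\]
Then for all distinct indices $i,j\le N(A\varepsilon)$,
\begin{equation}\label{eq:sep}
 |x_i-x_j|\ge\eta\,\lambda(x_i),
\end{equation}
and $\lambda(x_i)<R$ for all $i\le N(A\varepsilon)$. Here $N(A\varepsilon)$ is not
assumed to be finite.
\end{proposition}

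\begin{proof}
Heredity implies that $\lambda$ is positive and $1$-Lipschitz. The constants
$C_1,C_2,C_3$ below depend only on $\kappa$. We fix $R$, $\eta$ and $A$ at the
end, in this order.

We argue by induction. Let $n<N(A\varepsilon)$ and suppose that the claims hold
for $x_1,\dots,x_n$. Put
\[
 \delta=\|r_n\|_\infty>A\varepsilon,\qquad x=x_{n+1},\qquad
 \ell=\lambda(x)/2,\qquad B=B(x,\ell).
\]
The ball $B$ belongs to $\cB$. Let $g$ be a witness for it.

\emph{Step 1: removing the noise at the nodes.} On $B$ we have $\lambda>\ell$. So
the earlier parameters in $B$ are $\eta\ell$-separated, and there are at most
$(3/\eta)^D$ of them. Define
\[
 w=\sum_{j\le n,\;x_j\in B}(g-y)(x_j)\,\phi_{x_j,\eta\ell/2},\qquad u=g-y_n-w .
\]
The bumps have disjoint supports, so $\|w\|_\infty\le\varepsilon$ and
$\|u-r_n\|_\infty\le2\varepsilon$. By Lemma~\ref{lem:basic}c),
$\|w\|\le C\eta^{-D-\alpha}\varepsilon\ell^{-\alpha}$. Since $y_n(x_j)=y(x_j)$,
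the function $u$ vanishes at every $x_j\in B$ with $j\le n$.

\emph{Step 2: local regularity.} Let $\psi\in C_c^\infty(B)$. Then $\psi u$
vanishes at all of $x_1,\dots,x_n$, so $\ip{y_n}{\psi u}=0$. Consequently
\[
 |\ip u{\psi u}|=|\ip{g-w}{\psi u}|
 \le C_1\eta^{-D-\alpha}\,\varepsilon\,\ell^{-\alpha}\|\psi u\| .
\]
Assume that
\begin{equation}\label{eq:A}
 A\ge\max\{4/\tau,\;C_1\eta^{-D-\alpha}\}.
\end{equation}
Then \eqref{eq:hyp} holds with $b=\delta\ell^{-\alpha}$. Also
$\|u\|_\infty\le2\delta$ and $|u(x)|\ge\tau\delta-2\varepsilon\ge\tau\delta/2$.
Lemma~\ref{lem:cacc} provides $v=\psi_0u$, supported in $B$, with
\[
 \|v\|\le C_2\,\ell^{-\alpha}\delta,\qquad |v(x)|\ge\tau\delta/2,\qquad
 v(x_j)=0\quad(j\le n).
\]
The essential point is that $C_2$ does not depend on $\eta$.

\emph{Step 3: closing the induction.} From $|v(x)|\le\|v\|$ we get
$\lambda(x)\le2(2C_2/\tau)^{1/\alpha}$. By Lemma~\ref{lem:basic}a), for $j\le n$,
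\[
 \tau\delta/2\le|v(x)-v(x_j)|\le C_3\big(|x-x_j|/\ell\big)^\beta\delta .
\]
Now set
\[
 R=1+2\Big(\frac{2C_2}\tau\Big)^{1/\alpha},\qquad
 \eta=\min\Big\{\frac1{2R},\;\frac14\Big(\frac\tau{2C_3}\Big)^{1/\beta}\Big\},
\]
and choose $A$ by \eqref{eq:A}. Then $\lambda(x)<R$ and
$|x-x_j|\ge2\eta\lambda(x)$. Finally
$\lambda(x_j)\le\lambda(x)+|x-x_j|\le|x-x_j|/\eta$, so \eqref{eq:sep} holds for the
pair in both orders.
\end{proof}

\section{Proofs related to Sobolev dictionaries}\label{app:sob}

Given a hereditary family $\cB$, put $\rho_p=2^{-p}R$ and
\[
 X_p=\{x_j:\ j\le N(A\varepsilon),\ \rho_p/2\le\lambda(x_j)<\rho_p\},\qquad p\ge0 .
\]
By Proposition~\ref{prop:sep}, $N(A\varepsilon)=\sum_p\card X_p$, and $X_p$ is
$\eta\rho_p/2$-separated. We record two facts.
\begin{enumerate}[label=(P\arabic*)]
\item A ball of radius $3\rho_p$ contains at most $C$ points of $X_p$.
\item If $x\in X_p$, then $B(x,\rho_p)\notin\cB$.
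\end{enumerate}
We will also use the elementary bounds
\begin{equation}\label{eq:elem}
 \sum_{p\ge0}\min\{k,4^{-\alpha p}Q\}\le Ck\log(1+Q/k),\qquad
 te^{t/2}\le e^t-1\qquad(Q,t\ge0).
\end{equation}

\subsection{Proof of Theorem~\ref{th:leb}}

Choose $g=\sum_{i\le k}c_ia(\theta_i)$ with $\|y-g\|_\infty\le\varepsilon$. Let
$\cB$ be the family of all $\varepsilon$-quiet balls. It is hereditary, because
$y$ itself is a witness for every ball of radius $\ell$ with
$\ell^\alpha\|y\|\le\varepsilon$.

If a ball contains no $\theta_i$, then $\ip gv=0$ for all $v$ supported in it, so
$g$ is a witness. By (P2), each point of $X_p$ is within $\rho_p$ of some
$\theta_i$. By (P1), $\card X_p\le Ck$.

By (P2) again, $y$ is not a witness for $B(x,\rho_p)$ when $x\in X_p$. So there is
$v_x$ of unit norm, supported in this ball, with
$\ip y{v_x}>\varepsilon\rho_p^{-\alpha}$. Take a maximal $3\rho_p$-separated
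subset of $X_p$, and let $J$ be its cardinality. Then $\card X_p\le CJ$ by (P1).
Summing over this subset and using Lemma~\ref{lem:basic}d),
\[
 J\varepsilon\rho_p^{-\alpha}\le\Big\langle y,\sum_xv_x\Big\rangle
 \le C\|y\|\sqrt J .
\]
Hence $\card X_p\le C\min\{k,\,4^{-\alpha p}\|y\|^2/\varepsilon^2\}$, and
\eqref{eq:elem} gives \eqref{eq:count}.

Now let $C$ be the constant in \eqref{eq:count}, let $t=n/(Ck)$, and take any
\[
 \varepsilon>\max\big\{\sigma_k(y),\ (C/n)^{1/2}e^{-t/4}\|y\|\big\}.
\]
Then $\|y\|^2/(k\varepsilon^2)\le te^{t/2}\le e^t-1$, so $N(A\varepsilon)\le n$.
This proves \eqref{eq:leb}. \qed

\subsection{Proof of Theorem~\ref{th:rec}}

Let $\cB$ consist of the balls $B$ whose radius $\ell$ satisfies
$C_0\ell^{2\alpha}|\mu|(B)\le\varepsilon$. By Lemma~\ref{lem:basic}a), $\Phi\mu$
is a witness for each of them, and the family is hereditary. Property (P2) reads
\begin{equation}\label{eq:mass}
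 |\mu|\big(B(x,\rho_p)\big)>C_0^{-1}\varepsilon\rho_p^{-2\alpha}\qquad(x\in X_p).
\end{equation}

\paragraph{Items i) and iii).}
By (P1), no point lies in more than $C$ of the balls in \eqref{eq:mass}. Therefore
$\card X_p\le C4^{-\alpha p}M/\varepsilon$. Each of these balls meets $\supp\mu$,
so (P1) also gives $\card X_p\le CK_p$. Summing over $p$ proves i) and the
finiteness of $N$. Item iii) follows from $K_p\le k$ and \eqref{eq:elem}.

\paragraph{Item ii).}
Let $u=\Phi(\mu-\hmu)$, so that $\|u\|_\infty\le(A+1)\varepsilon$. By
\eqref{eq:sep}, the functions $\phi_j=\phi_{x_j,\eta\lambda(x_j)/2}$, $j\le N$,
have disjoint supports. Thus $d_{N,j}=\int\phi_j\dd\mu-\ip u{\phi_j}$, and
Lemma~\ref{lem:basic}c) gives
\begin{equation}\label{eq:tv}
 \|\hmu\|_{\TV}\le M+C\varepsilon\sum_p\rho_p^{-2\alpha}\card X_p .
\end{equation}
Go through the finitely many balls $B(x,\rho_p)$, $x\in X_p$, $p\ge0$, in order of
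\emph{increasing} radius. Keep a ball if it is disjoint from all those kept
before. Every ball then meets a kept ball of no larger radius, and we assign it to
one such ball.

By (P1), a kept ball of radius $\rho_p$ receives at most $C$ balls of each radius
$\rho_{p'}$ with $p'\le p$. Their total contribution to the sum in \eqref{eq:tv}
is at most $C\sum_{p'\le p}\rho_{p'}^{-2\alpha}\le C\rho_p^{-2\alpha}$. By
\eqref{eq:mass}, this is at most $C/\varepsilon$ times the $|\mu|$-mass of the
kept ball. The kept balls are disjoint, so $\|\hmu\|_{\TV}\le CM$. Finally,
$\|u\|^2=\int u\dd(\mu-\hmu)\le CM\varepsilon$.

\paragraph{Items iv) and v).}
We prove them for $\hmu_n$, for any $n\le N$, with $\varepsilon$ replaced by
$\|u_n\|_\infty$, where $u_n=\Phi(\mu-\hmu_n)$. The case $n=N$ gives the theorem.

Let $h_j=\dist(x_j,\cS)$. A ball that misses $\cS$ belongs to $\cB$, and
$\lambda(x_j)<R$. Hence $h_j\le\lambda(x_j)$, and
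\begin{equation}\label{eq:graded}
 h_j<R,\qquad |x_i-x_j|\ge\eta h_j\qquad(i,j\le N,\ i\ne j).
\end{equation}
If $h_j>0$ and $j\le n$, the bump $\phi_{x_j,\eta h_j}$ vanishes on $\cS$ and at
the other selected parameters. Testing $u_n$ against it gives
\begin{equation}\label{eq:coef}
 |d_{n,j}|\le C\|u_n\|_\infty\,h_j^{-2\alpha}.
\end{equation}
For each $t>0$, the points with $t\le h_j<2t$ are $\eta t$-separated and lie in
$k$ balls of radius $2t$. So there are at most $Ck$ of them. Summing
\eqref{eq:coef} over $t=\rho,2\rho,4\rho,\dots$ proves iv).

Under the hypothesis of v),
\[
 \ip{u_n}{\phi_{\theta_i,2\rho}}=c_i-\hmu_n\big(B(\theta_i,\rho)\big)
 -\sum_{j\le n:\ \rho\le|x_j-\theta_i|<2\rho}d_{n,j}\,\phi_{\theta_i,2\rho}(x_j).
\]
The left side has modulus at most $C\rho^{-2\alpha}\|u_n\|_\infty$. In the sum,
$h_j=|x_j-\theta_i|\ge\rho$. So by \eqref{eq:graded} the sum has at most $C$
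terms, and \eqref{eq:coef} bounds each of them. \qed

\subsection{Proof of Corollary~\ref{cor:exact}}

Theorem~\ref{th:rec} applies for every $\varepsilon>0$. By item iii) and
\eqref{eq:elem}, $\min_{j\le n}\|r_j\|_*\le CMn^{-1}e^{-cn/k}$. The norms
$\|r_j\|$ are nonincreasing and $\|r_j\|^2=\ip{r_j}y\le M\|r_j\|_*$. Thus
\begin{equation}\label{eq:dual}
 \|r_n\|^2\le M\min_{j\le n}\|r_j\|_* ,
\end{equation}
which gives \eqref{eq:geom}.

If iteration $n$ is carried out, then $n\le N(A\varepsilon)$ for small
$\varepsilon$. The proof of iv) and v) then applies with $u_n=r_n$, and
$\|r_n\|_\infty\le\|r_n\|$. Letting $n\to\infty$ gives Definition~\ref{def:rec}:
use iv) for $\theta\notin\cS$ and v) for $\theta\in\cS$. Likewise
\eqref{eq:graded} holds for the whole run, so at most $Ck$ parameters have
$t\le h_j<2t$. Summing over $t=\rho,2\rho,\dots$ below $R$ gives the last claim.
\qed

\subsection{Proof of Theorem~\ref{th:sharp}}

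Let $\gamma=2\alpha-1>0$, let $\mathbf e$ be the first basis vector, and put
$\theta_i=4i\,\mathbf e$. For $0<h\le1/4$, to be chosen later, let
\[
 \mu=\frac1h\sum_{i=1}^k\big(\delta_{\theta_i+h\mathbf e}-\delta_{\theta_i}\big),
 \qquad y=\Phi\mu=\kappa*\mu .
\]
No constant below depends on $h$ or $k$.

\paragraph{Step 1: the parameters cannot cluster early.}
Write $\kappa=\sum_j\kappa_j$ with $\widehat{\kappa_j}=\pi_j\widehat\kappa$. By
\eqref{eq:LP}, $|\partial_1\kappa_j(z)|\le C2^{-\gamma j}(1+|z|)^{-2}$, so
$\|\kappa_j*\mu\|_\infty\le C2^{-\gamma j}$. In particular $\|y\|_\infty\le C$, and
\begin{equation}\label{eq:size}
 \|\mu\|_{\TV}=2k/h,\qquad\|y\|^2\le\|\mu\|_{\TV}\|y\|_\infty\le Ck/h .
\end{equation}
Let $\ell=2^{-J}$ with $J\ge0$ an integer, and let $g=P_{1/\ell}*y$. Then
$\|y-g\|_\infty\le C\ell^\gamma$ and
$\|P_{1/\ell}*\mu\|_\infty\le C\ell^{-D-1}$. If $v$ is supported in a ball of
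radius $\ell$, Lemma~\ref{lem:basic}a) gives
\[
 |\ip gv|=\Big|\int v\,(P_{1/\ell}*\mu)\Big|\le C\ell^{-1}\|v\|_\infty
 \le C\ell^{\gamma}\,\ell^{-\alpha}\|v\| .
\]
So, for some constant $C_4$, the balls of radius at most $\ell$ form a hereditary
family of $C_4\ell^\gamma$-quiet balls, with $\lambda\equiv\ell$. Put
$n(\ell)=N(AC_4\ell^\gamma)$, which is finite by Theorem~\ref{th:leb}. By
Proposition~\ref{prop:sep}, the first $n(\ell)$ parameters are
$\eta\ell$-separated.

\paragraph{Step 2: a small residual forces clustering.}
Let $2h<\rho\le1$. Suppose that $B(\theta_i,\rho)$ contains at most one of
$x_1,\dots,x_n$. Call it $x'$, and put $x'=\theta_i$ if there is none. The function
\[
 v(z)=\rho^{-1}\big((z-x')\cdot\mathbf e\big)\,\phi_{\theta_i,\rho}(z)
\]
vanishes at $x_1,\dots,x_n$, so $\ip{r_n}v=\int v\dd\mu=1/\rho$. It is a
combination of rescalings of $\phi(z)$ and $z_1\phi(z)$, with coefficients bounded
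by $1$. Lemma~\ref{lem:basic}c) therefore gives $\|r_n\|_*\ge c\rho^\gamma$.

Fix $L\ge1$ with $cL^\gamma>AC_4$. It follows that, whenever $2h<L\ell\le1$, each
ball $B(\theta_i,L\ell)$ contains at least two of the first $n(\ell)$ parameters.

\paragraph{Step 3: counting.}
Fix a power of two $\Lambda>2L/\eta$ and put $\ell_q=\Lambda^{-q}$. Let $Q$ be the
largest integer with $C_4\ell_Q^\gamma\ge\varepsilon$. For small $\varepsilon$ we
have $Q\ge c\log(1/\varepsilon)\ge1$. Choose $h=\ell_Q/4$. Then \eqref{eq:size}
gives the stated bound on $\|\mu\|_{\TV}+\|y\|^2$.

Let $0\le q<Q$. The $k$ disjoint balls $B(\theta_i,L\ell_{q+1})$ have diameter
less than $\eta\ell_q$. Each contains at most one selected parameter at time
$n(\ell_q)$ by Step 1, and at least two at time $n(\ell_{q+1})$ by Step 2. Hence
$n(\ell_{q+1})\ge n(\ell_q)+k$, and $N(A\varepsilon)\ge n(\ell_Q)\ge kQ$. \qed

\section{Proofs related to the Gaussian dictionary}\label{app:gauss}

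Here $\kappa(z)=e^{-|z|^2/4}=\int e^{iz\cdot\xi}\dd G(\xi)$, where
$\mathrm dG=\pi^{-D/2}e^{-|\xi|^2}\dd\xi$. For real coefficients $b_j$,
\begin{equation}\label{eq:iso}
 \Big\|\sum_jb_j\,a(z_j)\Big\|=\|F\|_{L^2(G)},\qquad
 F(\xi)=\sum_jb_je^{iz_j\cdot\xi}.
\end{equation}
We write $\Pi_X$ for the orthogonal projection onto the span of
$\{a(x):x\in X\}$.

\subsection{Decay of the residual of one atom}

\begin{lemma}\label{lem:screen}
Let $X=\{z_1,\dots,z_n\}$ be $q$-separated, with $0<q\le1$, and let
$\theta\in\R^D$ be arbitrary. Then $u=a(\theta)-\Pi_Xa(\theta)$ satisfies
\[
 |u(x)|\le3\,e^{-cq|x-\theta|}\qquad(x\in\R^D),
\]
where $c$ depends only on $D$.
\end{lemma}

\begin{proof}
\emph{Step 1: a Bernstein inequality.} Let $F\not\equiv0$ be as in \eqref{eq:iso},
with all its frequencies in $X$. Put
\[
 I(t)=\int|F|^2e^{-t|\xi|^2}\dd\xi
 =(\pi/t)^{D/2}\sum_{i,j}b_ib_j\,e^{-|z_i-z_j|^2/(4t)} .
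\]
Let $t_0=c_0q^2\le1$, with $c_0$ small in terms of $D$. For $t\le t_0$, separation
gives $\sum_{j\ne i}e^{-|z_i-z_j|^2/(4t)}\le1/2$ for every $i$. The double sum
then lies between $\frac12\sum b_j^2$ and $\frac32\sum b_j^2$, so
$I(t_0/2)\le3\cdot2^{D/2}I(t_0)$. By H\"older's inequality $\log I$ is convex.
Hence $-I'(1)/I(1)\le(2/t_0)\log(3\cdot2^{D/2})$, that is,
\begin{equation}\label{eq:bern}
 \big\||\xi|F\big\|_{L^2(G)}\le W\|F\|_{L^2(G)},\qquad W=C/q .
\end{equation}
We enlarge $C$ so that $W\ge\sqrt D$. Then $\||\xi|\|_{L^2(G)}\le W$ as well.

\emph{Step 2: an exponential weight.} By translation we may take $\theta=0$. Write
$u=\sum_{j=0}^nd_j\,a(z_j)$ with $z_0=0$ and $d_0=1$. We have $u(z_j)=0$ for
$j\ge1$, and $u(0)=\|u\|^2\in[0,1]$. Let $\zeta\in\R^D$ with $|\zeta|=1/(4W)$, and
put
\[
 b_j=d_je^{\zeta\cdot z_j},\qquad F(\xi)=\sum_{j=0}^nb_je^{iz_j\cdot\xi},\qquad
 T=\|F\|_{L^2(G)} .
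\]
The identity $e^{\zeta\cdot z}\kappa(z)=e^{|\zeta|^2}\kappa(z-2\zeta)$ gives
\[
 u(0)=\sum_{i=0}^nd_ie^{2\zeta\cdot z_i}u(z_i)
 =\sum_{i,j}b_ib_j\,e^{\zeta\cdot(z_i-z_j)}\kappa(z_i-z_j)
 =e^{|\zeta|^2}\int|F|^2\cos(2\zeta\cdot\xi)\dd G .
\]
The function $F-1$ has its frequencies in $X$. So \eqref{eq:bern} yields
$\||\xi|F\|_{L^2(G)}\le W(T+1)+W$. Since
$\cos(2\zeta\cdot\xi)\ge1-2|\zeta|^2|\xi|^2$, we obtain $T^2-(T+2)^2/8\le1$, and
hence $T\le2$. By \eqref{eq:iso},
\[
 e^{\zeta\cdot x}|u(x)|
 =e^{|\zeta|^2}\Big|\sum_jb_j\,\kappa(x-2\zeta-z_j)\Big|\le e^{1/16}\,T\le3 .
\]
It remains to choose $\zeta$ in the direction of $x$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:gauss}}

Let $L=\log(2+M/\varepsilon)$, $g=\sum_ic_ia(\theta_i)$ and
$\cS=\{\theta_1,\dots,\theta_k\}$. Consider $n<N(\varepsilon)$, and put
$\delta=\|r_n\|_\infty>\varepsilon$. Note that $\|r_n\|\le\|y\|\le M$.

\paragraph{Separation.}
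Let $P_T$ be as in Appendix~\ref{app:sep}. The function $P_T*r_n$ is
$CT\delta$-Lipschitz. By the Cauchy--Schwarz inequality in the Fourier domain,
\[
 \|r_n-P_T*r_n\|_\infty\le\|r_n\|\;G\big(\{|\xi|\ge T\}\big)^{1/2}
 \le CMe^{-T^2/4}.
\]
For $T=C\sqrt L$ this is at most $\tau\varepsilon/4$. Thus for $j\le n$,
\[
 \tau\delta\le|r_n(x_{n+1})-r_n(x_j)|\le CT\delta\,|x_{n+1}-x_j|+\tau\delta/2 .
\]
So the parameters selected up to time $N(\varepsilon)$ are $q$-separated, with
$q=c/\sqrt L\le1$.

\paragraph{Counting.}
Let $\Pi_n=\Pi_{\{x_1,\dots,x_n\}}$ and $e_n=e-\Pi_ne$, so that
$r_n=(g-\Pi_ng)+e_n$. By Lemma~\ref{lem:screen} and linearity,
\[
 |(g-\Pi_ng)(x)|\le3M\exp\big(-cq\dist(x,\cS)\big)\le\tau\varepsilon/2
 \qquad\text{if }\dist(x,\cS)\ge C_5L^{3/2},
\]
for a suitable constant $C_5$. By packing, at most
$Ck(L^{3/2}/q)^D\le CkL^{2D}$ of the parameters lie closer than $C_5L^{3/2}$ to
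$\cS$. For every other parameter $x_{n+1}$ we have
$|e_n(x_{n+1})|\ge\tau\varepsilon/2$, and therefore
\[
 \|e_{n+1}\|^2\le\big\|e_n-e_n(x_{n+1})\,a(x_{n+1})\big\|^2
 \le\|e_n\|^2-\tau^2\varepsilon^2/4 .
\]
Since $\|e_n\|$ never increases, there are at most
$4\|e\|^2/(\tau\varepsilon)^2$ such iterations. This proves the bound on
$N(\varepsilon)$. For $e=0$, combine it with \eqref{eq:dual}, which holds in any
dictionary. \qed

\begin{thebibliography}{99}\small

\bibitem{ACG} J.-M. Aza\"is, Y. de Castro, F. Gamboa, Spike detection from
inaccurate samplings, \emph{Appl. Comput. Harmon. Anal.} 38 (2015).

\bibitem{BS} M. Sh. Birman, M. Z. Solomyak, Piecewise-polynomial approximations of
functions of the classes $W_p^\alpha$, \emph{Mat. Sb.} 73 (1967).

\bibitem{BG} R. M. Blumenthal, R. K. Getoor, Some theorems on stable processes,
\emph{Trans. Amer. Math. Soc.} 95 (1960).

\bibitem{CFG} E. J. Cand\`es, C. Fernandez-Granda, Towards a mathematical theory
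of super-resolution, \emph{Comm. Pure Appl. Math.} 67 (2014).

\bibitem{CDD} A. Cohen, W. Dahmen, R. DeVore, Orthogonal matching pursuit under
the restricted isometry property, \emph{Constr. Approx.} 45 (2017).

\bibitem{CT} J. M. Combes, L. Thomas, Asymptotic behaviour of eigenfunctions for
multiparticle Schr\"odinger operators, \emph{Comm. Math. Phys.} 34 (1973).

\bibitem{DT} R. A. DeVore, V. N. Temlyakov, Some remarks on greedy algorithms,
\emph{Adv. Comput. Math.} 5 (1996).

\bibitem{EGSH} C. Elvira, R. Gribonval, C. Soussen, C. Herzet, When does OMP
achieve exact recovery with continuous dictionaries?, \emph{Appl. Comput. Harmon.
Anal.} 51 (2021); arXiv:1904.06311.

\bibitem{FGW} A. Flinth, F. de Gournay, P. Weiss, On the linear convergence rates
of exchange and continuous methods for total variation minimization, \emph{Math.
Program.} 190 (2021).

\bibitem{HSWW} B. Haasdonk, G. Santin, T. Wenzel, D. Winkle, Refined rates of
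convergence for target-data dependent greedy generalized interpolation with
Sobolev kernels, arXiv:2601.20407.

\bibitem{Han} Y. Han, Z. Huang, Y. Wang, R. Zhang, Performance analysis of OMP in
super-resolution, arXiv:2208.09111.

\bibitem{HNW} T. Hangelbroek, F. J. Narcowich, J. D. Ward, Kernel approximation on
manifolds I: bounding the Lebesgue constant, arXiv:0909.0033.

\bibitem{LS} Y. Li, J. W. Siegel, Entropy-based convergence rates of greedy
algorithms, \emph{Math. Models Methods Appl. Sci.} 34 (2024).

\bibitem{Livshitz} E. Livshitz, On the optimality of Orthogonal Greedy Algorithm
for $M$-coherent dictionaries, arXiv:1003.5349.

\bibitem{LT} E. Livshitz, V. Temlyakov, Sparse approximation and recovery by
greedy algorithms, arXiv:1303.3595.

\bibitem{MMRT} M. Makurin, Yu. Malykhin, K. Ryutin, V. Temlyakov, Some theoretical
and practical results on noisy signals recovery, arXiv:2609.11765.

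\bibitem{Pati} Y. C. Pati, R. Rezaiifar, P. S. Krishnaprasad, Orthogonal matching
pursuit: recursive function approximation with applications to wavelet
decomposition, \emph{Proc. 27th Asilomar Conf. Signals, Systems and Computers}
(1993).

\bibitem{SWH} G. Santin, T. Wenzel, B. Haasdonk, On the optimality of
target-data-dependent kernel greedy interpolation in Sobolev reproducing kernel
Hilbert spaces, \emph{SIAM J. Numer. Anal.} 62 (2024); arXiv:2307.09811.

\bibitem{SW} R. Schaback, H. Wendland, Adaptive greedy techniques for approximate
solution of large RBF systems, \emph{Numer. Algorithms} 24 (2000).

\bibitem{Shen} Z. Shen, $L^p$ estimates for Schr\"odinger operators with certain
potentials, \emph{Ann. Inst. Fourier} 45 (1995).

\bibitem{SX} J. W. Siegel, J. Xu, Optimal convergence rates for the orthogonal
greedy algorithm, arXiv:2106.15000.

\bibitem{Tweak} V. N. Temlyakov, Weak greedy algorithms, \emph{Adv. Comput. Math.}
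12 (2000).

\bibitem{Tropp} J. A. Tropp, Greed is good: algorithmic results for sparse
approximation, \emph{IEEE Trans. Inform. Theory} 50 (2004).

\bibitem{Wendland} H. Wendland, \emph{Scattered Data Approximation}, Cambridge
University Press, 2005.

\bibitem{WSH} T. Wenzel, G. Santin, B. Haasdonk, Analysis of target data-dependent
greedy kernel algorithms: convergence rates for $f$-, $f\cdot P$- and
$f/P$-greedy, arXiv:2105.07411.

\bibitem{Zhang} T. Zhang, Sparse recovery with orthogonal matching pursuit under
RIP, \emph{IEEE Trans. Inform. Theory} 57 (2011).

\end{thebibliography}
\end{document}
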